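\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}

\title{Can the Chords of a Polytope Reveal Its Shape?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random lines cut chords out of a convex body, and only the lengths of these
chords are recorded. Does their distribution determine the body? The answer to
this question of Blaschke is known to be no in general. We prove that it is yes
for (1) almost every three-dimensional polytope of any combinatorial type and
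(2) almost every simple polytope of any dimension, in both cases among all
convex polytopes, and for (3) a typical planar convex body, among all convex
bodies.

The main task is to match the distances found in the data with pairs of
vertices. We do this with the Cayley--Menger relations. Competitors with
additional vertices are ruled out by showing that the chord lengths of every
convex polytope determine its number of flags.
\end{abstract}

\maketitle

\section*{Introduction}

We study the recovery of a convex body in $\RR^d$ from the distribution of the
lengths of its chords. Neither the position nor the direction of a chord is
recorded. The same information is contained in the distribution of the distance
between two random points of the body. For $d=3$ it is also what small-angle
scattering measures on a dilute sample of identical, homogeneous, randomly
oriented particles~\cite{GF}. Blaschke~\cite{Bl} asked whether a planar convex
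body is determined by these data, and Mallows and Clark~\cite{MC} found two
polygons which show that it need not be. What remains is the question whether
such failures are exceptional. For polygons, generic reconstruction goes back to
Waksman~\cite{Wa}. We know of no corresponding result in dimension three or
higher.

Our approach comes from the work of Boutin and Kemper~\cite{BK20,BK22} on
locating walls from echoes. They test each possible matching of unlabeled
distances with a Cayley--Menger determinant, regarded as a polynomial in the
position of the vehicle that carries the microphones. A false matching either
fails this test at almost all positions or passes it at all of them. The work
lies in classifying the second case, which in~\cite{BK22} leads to ``unlucky
stacks'' of mirror points. Here the unlabeled distances are those between the
vertices of a polytope, and the motions of the vehicle are replaced by linear
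deformations of the polytope. The exceptional configurations are described in
Section~\ref{sUnlucky}.

An additional obstacle is that the vertex distances are not handed to us. They
must be extracted from the distribution, where they are mixed with distances
between other faces. Moreover, a competing polytope need not be generic, so it
might have many vertices whose contributions cancel. Our first result
(Theorem~\ref{tFlags}) limits this. It says that the chord lengths of
\emph{every} convex polytope determine its number of flags and the lengths of
its edges. The second (Theorem~\ref{tLinear}) solves the matching problem. From
the two we deduce that almost every simple polytope in any dimension
(Theorem~\ref{tSimple}), and almost every three-dimensional polytope of any
combinatorial type (Theorem~\ref{tThree}), is determined among all convex
polytopes. Nothing is assumed about the number of faces or the genericity of the
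competitor. The last result (Theorem~\ref{tPlane}) concerns the plane. There the
competitor may be any convex body, and it follows that most convex bodies, in
the sense of Baire category, are determined.

Throughout, $d\ge2$ unless stated otherwise. A convex body is a compact convex
set with interior points. Polytopes are convex, faces are nonempty, and
congruences include reflections. For a convex body $K$, a unit vector $\theta$
and $p\in\theta^\perp$, let $X_\theta(p)$ be the length of $K\cap(p+\RR\theta)$.
The \emph{chord length distribution} of $K$ is
\[
  C_K(r)=\int_{S^{d-1}}\vol_{d-1}\{p\in\theta^\perp \mid X_\theta(p)>r\}\,d\theta
  \qquad(r\ge0).
\]
Since $\vol\bigl(K\cap(K+r\theta)\bigr)=\int\max(X_\theta(p)-r,0)\,dp$, polar
coordinates give
\[
  \int_K\int_K f(|x-y|)\,dx\,dy=\int_0^\infty f(r)\,r^{d-1}\int_r^\infty C_K(s)\,ds\,dr .
\]
By the uniqueness of Laplace transforms, $C_K$ therefore carries the same
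information as
\[
  H_K(u)=\int_K\int_K e^{-u^2|x-y|^2}\,dx\,dy .
\]
In particular it determines $\vol(K)^2=H_K(0)$. Nothing is lost by normalizing
$C_K$ to a probability distribution, since
$\int_0^\infty C_K(s)\,ds=|S^{d-1}|\vol(K)$ and
$\int_0^\infty s^dC_K(s)\,ds=d\vol(K)^2$ fix the scale factor. A \emph{ghost} of
$K$ is a convex body that has the same chord length distribution but is not
congruent to $K$. ``Almost all'' always means outside a semialgebraic subset of
lower dimension.

\section{Related work}

After the counterexample in~\cite{MC}, Gates~\cite{Ga} studied the recognition
of triangles and quadrilaterals, and Waksman~\cite{Wa} reconstructed convex
polygons that are sufficiently asymmetric. Recently O'Hara~\cite{OH} treated
generic polygonal domains that need not be convex. He points out
(\cite[Remark~4.4]{OH}) that his genericity conditions are not fully detectable
from the data, because contributions can cancel. These are the closest earlier
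results, and all of them are planar. Inverse problems for distance distributions
of curves, graphs and manifolds are discussed in~\cite{MN}.

Other work computes the distribution. For polygons the side lengths enter
through the Pleijel identity (see~\cite{Am}), and we do not claim the planar
case of Theorem~\ref{tFlags} as new. For three-dimensional polyhedra,
Ciccariello~\cite{Ci} showed that the distribution is piecewise elementary.

More is known if the direction of each chord is recorded, which amounts to
knowing the covariogram $g_K(z)=\vol(K\cap(K+z))$. It determines planar convex
bodies~\cite{AB}, three-dimensional polytopes~\cite{Bi09}, and most convex
bodies in every dimension~\cite{GSW}, but not all bodies in dimension
$d\ge4$~\cite{Bi05}. Our data retain only the spherical averages of $g_K$.

For finite sets, Boutin and Kemper~\cite{BK04} proved that $n\ge d+2$ generic
points are determined by their unlabeled distances. Extensions are given
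in~\cite{GTT,GGTZ}, where linear symmetries of varieties of distances play a
role similar to the one they have in Claim~\ref{cMatch} below. These theorems do
not apply to the vertices of a non-simplicial polytope, which are never in
general position.

\section{Unlucky sums of vertices}\label{sUnlucky}

Let us first see how a ghost can survive all linear deformations. The following
product construction is known from the covariogram problem~\cite{Bi05}. Take two
triangles $P_1,P_2\subset\RR^2$ and set
\[
  P=P_1\times P_2,\qquad P'=P_1\times(-P_2).
\]
These are simple polytopes in $\RR^4$ with nine vertices each. They have the
same covariogram, because $g_{-P_2}=g_{P_2}$. So for every $A\in\GL_4(\RR)$ the
polytopes $AP$ and $AP'$ have the same covariogram, and hence the same chord
length distribution.

A congruence from $AP$ to $AP'$ comes from one of the finitely many affine maps
that send $P$ to $P'$, and the linear part $L$ of this map satisfies
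$L^TA^TAL=A^TA$. For almost all $A$ this forces $L=\pm I$. But $P'$ is not a
translate of $P$ or $-P$. Thus $AP$ has a ghost for almost all $A$.

The vertices of a product satisfy many additive relations. It turns out to be
enough to forbid the short ones.

\begin{defi}\label{dUnlucky}
A polytope has an \emph{unlucky sum} if it has vertices $v_1,\ldots,v_6$, not
necessarily distinct, such that
\[
  v_1+v_2+v_3=v_4+v_5+v_6
\]
although the multisets $\{v_1,v_2,v_3\}$ and $\{v_4,v_5,v_6\}$ are different.
\end{defi}

If there is no unlucky sum, then the vectors $v-w$, for ordered pairs of
distinct vertices, are pairwise distinct. Unlucky sums are preserved by linear
maps, but no combinatorial type forces them.

\begin{lemma}\label{lProj}
Let $P\subset\RR^d$ be a polytope. For almost all $p\in\RR^d$ near $0$, the image
of $P$ under the projective map $x\mapsto x/(1+\langle p,x\rangle)$ has no
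unlucky sum.
\end{lemma}

\begin{proof}
An unlucky sum in the image is one of finitely many relations
$\sum_v c_v\,v/(1+\langle p,v\rangle)=0$, where $v$ runs over the vertices of
$P$, and the integers $c_v$ sum to zero and are not all zero. Taking the scalar
product with $p$ and subtracting the result from $\sum_v c_v=0$ gives
$\sum_v c_v/(1+\langle p,v\rangle)=0$. This is a nontrivial condition on $p$.
Indeed, the functions $1/(1+\langle p,v\rangle)$ are linearly independent, as
one sees by restricting them to a generic line through the origin.
\end{proof}

\section{Counting the flags of a polytope}\label{sFlags}

We expand $H_P$ in a linearly independent family of functions, so that every
coefficient is determined by the chord lengths. For a finite sequence $\ba$ of
positive real numbers, called a \emph{word}, define $I_\ba$ recursively by
\[
  I_\emptyset=1,\qquad I_{a\ba}(u)=\int_0^u e^{-as^2}I_\ba(s)\,ds .
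\]
A \emph{term} is a function $u^je^{-bu^2}I_\ba(u)$ on $u>0$, with
$j\in\mathbb Z$, $b\ge0$ and $\ba=(a_1,\ldots,a_m)$. We call $m$ its
\emph{length}, and
\[
  b<b+a_1<\cdots<b+a_1+\cdots+a_m
\]
its \emph{levels}. The largest of these is the \emph{final level}. The following
lemma is an instance of a known criterion for iterated integrals~\cite{DDMS}. We
include the short proof.

\begin{lemma}\label{lIndep}
The terms are linearly independent over $\RR$.
\end{lemma}

\begin{proof}
Let $\mathbb F$ be the field of meromorphic functions generated over $\RR$ by $u$
and all $e^{-bu^2}$. The functions $e^{-bu^2}$ are linearly independent over
$\RR(u)$, so it suffices to show that the $I_\ba$ are linearly independent over
$\mathbb F$. Suppose there is a nontrivial relation $\sum f_\ba I_\ba=0$. Choose
it so that the maximal length $m$ of its words is minimal and, subject to this,
so that it has as few words of length $m$ as possible. Then $m\ge1$, and we may
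assume that $f_{a_0\ba_0}=1$ for some word $a_0\ba_0$ of length $m$.
Differentiation yields
\[
  \sum_\ba\Bigl(f_\ba'+\sum_a e^{-au^2}f_{a\ba}\Bigr)I_\ba=0 .
\]
This relation has fewer words of length $m$, so it is trivial. Hence the
coefficients of the words of length $m$ are constants, and
\begin{equation}\label{eqPrim}
  -f_{\ba_0}'=\sum_a f_{a\ba_0}e^{-au^2}.
\end{equation}
By expanding denominators in geometric series, we can embed $\mathbb F$ into the
field of formal series $\sum_b r_b(u)e^{-bu^2}$, where $r_b\in\RR(u)$ and only
finitely many exponents $b$ lie below any given bound. The embedding commutes
with termwise differentiation. Comparing the coefficients of $e^{-a_0u^2}$
in~\eqref{eqPrim}, we obtain a rational function $r$ with $r'-2a_0ur=-1$. Such an
$r$ has no poles, so it is a nonzero polynomial. But then $r'-2a_0ur$ has
positive degree, a contradiction.
\end{proof}

For polytopes $F,G\subset\RR^d$ of any dimensions, let $\delta(F,G)$ be the
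distance between their affine hulls, and set
\[
  H_{F,G}(u)=\int_F\int_G e^{-u^2|x-y|^2}\,dx\,dy .
\]
Each polytope carries the volume measure of its own dimension, and a point has
mass one. The last step of the next proof is a form of the classical reduction
of Gaussian integrals to the boundary (compare~\cite{Pl}).

\begin{lemma}\label{lExpand}
The function $H_{F,G}$ is a finite linear combination of terms with the
following properties.
\begin{enumerate}
\item[(a)] The length is at least $2\dim(F-G)-\dim F-\dim G$.
\item[(b)] All levels are at least $\delta(F,G)^2$.
\item[(c)] The final level is $|v-w|^2$ for a vertex $v$ of $F$ and a vertex $w$
  of $G$. Every other level is $\delta(F',G')^2$ for faces $F'$ of $F$ and $G'$
  of $G$ that are not both vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\pi(x,y)=x-y$, $k=\dim(F-G)$ and $c=\dim F+\dim G-k$. For a face
$\tau=F'\times G'$ of $F\times G$, the distance from the origin to
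$\pi(\aff\tau)$ is $\delta(F',G')$. We reduce the integral in three steps.

First, consider $\int_\tau p\,e^{-u^2|\pi|^2}$, where $\tau$ is a face of
$F\times G$ and $p$ is a polynomial. Suppose that some $\xi\ne0$ in $\ker\pi$ is
parallel to $\tau$. Write $p=\partial_\xi\tilde p$ with
$\deg\tilde p\le\deg p+1$. The exponential is constant along $\xi$, so the
divergence theorem turns the integral into a linear combination of the integrals
of $\tilde p\,e^{-u^2|\pi|^2}$ over those facets $\tau'$ of $\tau$ that are not
parallel to $\xi$. These satisfy $\pi(\aff\tau')=\pi(\aff\tau)$. We start with
$\tau=F\times G$ and $p=1$ and do this $c$ times. Then $H_{F,G}$ becomes a sum of
integrals
\begin{equation}\label{eqPoly}
  \int_\sigma p(x)\,e^{-u^2|x|^2}\,dx,\qquad\deg p\le c,
\end{equation}
where $\sigma$ is the injective image under $\pi$ of a $k$-dimensional face of
$F\times G$.

Second, let $o$ be the point of $\aff\sigma$ nearest to the origin, and let
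$y_1,\ldots,y_k$ be orthonormal coordinates on $\aff\sigma$ centered at $o$.
Write $p=p(o)+\sum y_ip_i$ with $\deg p_i\le c-1$. We have
$y_ie^{-u^2|x|^2}=-\frac1{2u^2}\partial_ie^{-u^2|x|^2}$. Integration by parts
thus replaces $y_ip_i$ on $\sigma$ by $\partial_ip_i$ on $\sigma$ and by
multiples of $p_i$ on the facets of $\sigma$, with a factor $u^{-2}$. By
induction on the degree, \eqref{eqPoly} is an $\RR[u^{-2}]$-linear combination of
the integrals $\int_\rho e^{-u^2|x|^2}dx$ over the faces $\rho$ of $\sigma$ with
$\dim\rho\ge k-c$.

Third, let $\rho$ have dimension $m$, and let $o_\rho$ be the point of $\aff\rho$
nearest to the origin. Then
\[
  \int_\rho e^{-u^2|x|^2}dx=u^{-m}e^{-|o_\rho|^2u^2}\,\Phi_\rho(u),
  \qquad\text{where}\quad
  \Phi_\rho(u)=\int_{u(\rho-o_\rho)}e^{-|y|^2}dy .
\]
If $m=0$, then $\Phi_\rho=1$. Otherwise $\Phi_\rho(0)=0$ and
\[
  \frac{d}{du}\Phi_\rho=\sum_{\rho'}h_{\rho'}\,e^{-h_{\rho'}^2u^2}\,\Phi_{\rho'} .
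\]
Here $\rho'$ runs over the facets of $\rho$, and $h_{\rho'}$ is the signed
distance from $o_\rho$ to $\aff\rho'$, so that
$|o_{\rho'}|^2=|o_\rho|^2+h_{\rho'}^2$. Facets with $h_{\rho'}=0$ do not
contribute. By induction, the integral over $\rho$ is a linear combination of
terms of length $m$ with levels $|o_{\rho_m}|^2<\cdots<|o_{\rho_0}|^2$, where
$\rho=\rho_m\supset\cdots\supset\rho_0$ are faces with $\dim\rho_i=i$. Each
$\rho_i$ is the image of an $i$-dimensional face of $F\times G$, and $m\ge k-c$.
This proves (a)--(c).
\end{proof}

We say that a term \emph{occurs} in $H_{F,G}$ if its coefficient is nonzero. This
is well defined by Lemma~\ref{lIndep}. A \emph{flag} of a $d$-dimensional
polytope $P$ is a chain of faces $F_0\subset F_1\subset\cdots\subset F_d=P$ with
$\dim F_i=i$. Let $N_\ell(P)$ be the number of flags whose edge $F_1$ has length
$\ell$.

\begin{theorem}[Flags and edge lengths]\label{tFlags}
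Let $P$ be a polytope of dimension $d\ge1$, and let $\ell>0$. The coefficient of
$u^{1-2d}I_{(\ell^2)}$ in $H_P$ is
\[
  \frac{\ell^2\,N_\ell(P)}{(-2)^{d-1}(d-1)!}.
\]
In particular, two polytopes in $\RR^d$ with the same chord length distribution
have the same number of flags. For $d\le3$ they have the same number of edges of
each length.
\end{theorem}

\begin{proof}
Denote the coefficient by $c_\ell(P)$. For a segment of length $\ell$ we have
\[
  H_P(u)=2\int_0^\ell(\ell-s)e^{-u^2s^2}ds
  =2\ell^2u^{-1}I_{(\ell^2)}(u)-u^{-2}+u^{-2}e^{-\ell^2u^2},
\]
which settles the case $d=1$. Now let $d\ge2$. The function
$\varphi(z)=e^{-u^2|z|^2}$ satisfies
$-\Delta\varphi=(2u^3\partial_u+2du^2)\varphi$. Applying the divergence theorem
in $x$ and in $y$, we get
\begin{equation}\label{eqStokes}
  (2u^3\partial_u+2du^2)H_P=\sum_{F,G}\langle n_F,n_G\rangle H_{F,G},
\end{equation}
where $F$ and $G$ run over the facets of $P$, with outer unit normals $n_F$ and
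$n_G$. We compare the coefficients of $u^{3-2d}I_{(\ell^2)}$.

The operator on the left sends $u^je^{-bu^2}I_\ba$ to
$(2j+2d)u^{j+2}e^{-bu^2}I_\ba$ plus a combination of terms whose lowest level is
positive. So the coefficient on the left is $(2-2d)c_\ell(P)$.

On the right, suppose first that $F$ and $G$ are not parallel. Then
$\dim(F-G)=d$, and all terms of $H_{F,G}$ have length at least $2$ by
Lemma~\ref{lExpand}(a). If $F$ and $G$ are parallel and distinct, then
$\delta(F,G)>0$ by convexity, and all levels are positive by
Lemma~\ref{lExpand}(b). So only the summands with $F=G$ contribute, and
\[
  -2(d-1)\,c_\ell(P)=\sum_Fc_\ell(F).
\]
Since $N_\ell(P)=\sum_FN_\ell(F)$, the formula follows by induction. Finally,
every edge lies in exactly two flags if $d\le2$, and in exactly four if $d=3$.
\end{proof}

\section{Simple polytopes and three-dimensional polytopes}\label{sMain}

From now on $d\ge2$ again. Recall that a polytope in $\RR^d$ is \emph{simple} if
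every vertex lies in exactly $d$ facets.

\begin{theorem}[Linear images of a fixed polytope]\label{tLinear}
Let $P\subset\RR^d$ be a polytope with $n$ vertices and without an unlucky sum.
Then for almost all $A\in\GL_d(\RR)$, no polytope with at most $n$ vertices is a
ghost of $AP$. If $P$ is simple, then for almost all $A$ no polytope at all is a
ghost of $AP$.
\end{theorem}

The example in Section~\ref{sUnlucky} shows that the hypothesis on unlucky sums
cannot be dropped. Before the proof, we point out two differences from the echo
problem. First, we have to show that every vertex distance is present in the
data and can be told apart from the other face distances. Second, the
Cayley--Menger relations alone do not decide the matching. For a simplex, for
instance, they are vacuous. We will use them to show that a persistent matching
is induced by a linear map on quadratic forms, and then use the volume to
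identify this map.

As in~\cite{BK20,BK22}, it is convenient to work with a sufficient condition
that is easier to handle than the absence of ghosts. Let $v$ be a vertex of $P$,
and let $C_v$ be the cone generated by $P-v$. Triangulate $C_v$ without
introducing new rays, and set
\[
  R_v(\xi)=\sum\frac{|\det(e_1,\ldots,e_d)|}
  {\langle\xi,e_1\rangle\cdots\langle\xi,e_d\rangle},
\]
where the sum is over the simplicial cones of the triangulation, with generators
$e_1,\ldots,e_d$. This is the vertex function of Brion's formula~\cite{Br}. It
equals $\int_{C_v}e^{-\langle\xi,x\rangle}dx$ on the interior of the dual cone,
so it is a nonzero rational function that does not depend on the choices made. We
call $P$ \emph{very good} if the following conditions hold.
\begin{enumerate}
\item[(G1)] The $\binom n2$ distances between its vertices are pairwise distinct.
\item[(G2)] None of them equals $\delta(F,G)$ for faces $F,G$ of $P$ that are not
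  both vertices.
\item[(G3)] $R_v(v-w)\ne0$ for all vertices $v\ne w$.
\item[(G4)] If $n$ points of $\RR^d$ have the same multiset of distances as the
  vertices of $P$, and their convex hull has the same volume as $P$, then they
  are congruent to the vertex set of $P$.
\end{enumerate}
If an edge $F$ at $v$ were orthogonal to $v-w$, then $\delta(F,\{w\})=|v-w|$. So
(G2) ensures that no denominator in (G3) vanishes. All four conditions are
semialgebraic in the coordinates of the vertices and invariant under
congruences.

\begin{proof}[Proof of Theorem~\ref{tLinear}]
We first show that very good polytopes have the asserted properties, and then
that almost all $AP$ are very good. In the first two claims, $P$ denotes an
arbitrary very good polytope with $n$ vertices.

\begin{claim}\label{cVisible}
If a polytope $Q$ has the same chord length distribution as $P$, then every
distance between two vertices of $P$ is a distance between two vertices of $Q$.
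\end{claim}

Let $\mu$ be the image of Lebesgue measure on $P\times P$ under
$\psi(x,y)=|x-y|^2$. In the variable $t=u^2$, the function $H_P$ is the Laplace
transform of $\mu$. Fix vertices $v\ne w$ and put $s_0=|v-w|^2$.

We begin by showing that $\mu$ is not smooth at $s_0$. Choose a smooth function
$\chi$ with $\chi(s_0)=1$, whose compact support contains no other squared vertex
distance and no $\delta(F,G)^2$ for faces that are not both vertices. This is
possible by (G2). Consider
\[
  J(\lambda)=\int\chi(s)e^{i\lambda s}\,d\mu(s)
  =\int_{P\times P}\chi(\psi)\,e^{i\lambda\psi}\qquad(\lambda\to\infty),
\]
and localize the last integral with a partition of unity. The only critical value
of $\psi$ on $\aff F\times\aff G$ is $\delta(F,G)^2$. So at a point in the
support of the integrand that is not a vertex of $P\times P$, the derivative of
$\psi$ is nonzero in some direction parallel to the smallest face containing that
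point. Integration by parts in this direction produces no boundary terms, so a
small neighborhood of the point contributes $O(\lambda^{-\infty})$.

By (G1), only the vertices $(v,w)$ and $(w,v)$ remain, and they contribute
equally. Near $(v,w)$ we split $C_v\times C_w$ into products of simplicial cones.
At $(v,w)$, the derivative of $\psi$ along a generator $e$ of $C_v$ is
$2\langle v-w,e\rangle$, and along a generator $e$ of $C_w$ it is
$2\langle w-v,e\rangle$. None of these is zero. Repeated integration by parts
along the $2d$ generators gives
\[
  J(\lambda)=2e^{i\lambda s_0}\Bigl(\frac i{2\lambda}\Bigr)^{2d}
  R_v(v-w)\,R_w(w-v)+O(\lambda^{-2d-1}).
\]
By (G3) this does not decay rapidly. As the support of $\chi$ can be arbitrarily
small, $s_0$ lies in the singular support of $\mu$.

Next we locate the singular support by means of the expansion. By induction on
its length, each term is holomorphic and polynomially bounded for
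$\operatorname{Re}t\ge1$. So it is the Laplace transform of a distribution
supported in $[0,\infty)$. Multiplication by $e^{-bt}$ shifts this distribution
by $b$. Multiplication by $t^{j/2}$ convolves it with a distribution that is
smooth away from $0$, which does not enlarge the singular support.
Differentiation in $t$ multiplies it by $-s$. Now the equation
\[
  \frac d{dt}I_{a\ba}(\sqrt t)=\tfrac12t^{-1/2}e^{-at}I_\ba(\sqrt t)
\]
shows by induction that the distribution belonging to a term is smooth away from
the levels of that term.

Hence $s_0$ is a level of a term that occurs in $H_P$. By
Lemma~\ref{lExpand}(c) and (G2), it is the final level. The same term occurs in
$H_Q=H_P$, so Lemma~\ref{lExpand}(c), applied to $Q$, proves the claim.

\begin{claim}\label{cGood}
No polytope with at most $n$ vertices is a ghost of $P$. If $P$ is simple, no
polytope is a ghost of $P$.
\end{claim}

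Let $Q$ be a polytope with at most $n$ vertices and with $C_Q=C_P$. By
Claim~\ref{cVisible} and (G1), it has at least $\binom n2$ different vertex
distances. So it has exactly $n$ vertices, and the same multiset of vertex
distances as $P$. The volumes also agree, so $Q$ is congruent to $P$ by (G4).

Now let $P$ be simple, and let $Q$ be any polytope with $C_Q=C_P$. A polytope of
dimension $k$ has at least $k+1$ facets, and therefore at least $(k+1)!$ flags.
Applied to vertex figures, this shows that every vertex of $Q$ lies in at least
$d!$ flags. Every vertex of $P$ lies in exactly $d!$ flags. So $Q$ has at most
$n$ vertices by Theorem~\ref{tFlags}, and the claim follows.

\medskip
We return to the polytope $P$ of the theorem. Up to congruence, $AP$ depends only
on the positive definite matrix $q=A^TA$. These matrices form an open cone in the
space of symmetric matrices, so a nonzero polynomial in $q$ is nonzero for almost
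all $A$.

\begin{claim}\label{cGeneric}
For almost all $A$, the polytope $AP$ satisfies \textup{(G1)--(G3)}.
\end{claim}

The squared vertex distances of $AP$ are $(v-w)^Tq(v-w)$. Since $P$ has no
unlucky sum, different unordered pairs give different linear functions of $q$.
This yields (G1).

For (G2), write $\aff F-\aff G=z+U$ with a linear subspace $U\ne0$. Then
$\delta(AF,AG)^2$ is the minimum of $y^Tqy$ over $y\in z+U$, which is a rational
function of $q$. If $z\in U$, it vanishes. Otherwise $z+U$ contains a vector $y$
that is linearly independent of $v-w$, and we can choose a positive definite $q$
with $y^Tqy<(v-w)^Tq(v-w)$. In both cases the rational function differs from
$(v-w)^Tq(v-w)$.

For $AP$, the quantity in (G3) is $|\det A|\,R_v\bigl(q(v-w)\bigr)$. It is
nonzero for almost all $q$, because $R_v\ne0$ and the linear map $q\mapsto q(v-w)$
from symmetric matrices to $\RR^d$ is onto.

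\begin{claim}\label{cMatch}
For almost all $A$, the polytope $AP$ satisfies \textup{(G4)}.
\end{claim}

A \emph{matching} is a bijection from the two-element subsets $\{a,b\}$ of
$\{1,\ldots,n\}$ to the unordered pairs of distinct vertices of $P$. There are
finitely many matchings, so we may fix one. Let $z_{ab}$ be the difference, in
either order, of the two vertices assigned to $\{a,b\}$, and put $z_{aa}=0$. A
\emph{realization at $q$} consists of points $y_1,\ldots,y_n$ that affinely span
$\RR^d$ and satisfy $|y_a-y_b|^2=z_{ab}^Tqz_{ab}$. We must show that for almost
all positive definite $q$, every realization whose convex hull has the volume of
$AP$ is congruent to the vertex set of $AP$.

On the space $E=\{\nu\in\RR^n\mid\sum\nu_a=0\}$ consider the quadratic form
\[
  \Gamma_q(\nu)=-\frac12\sum_{a,b}\nu_a\nu_b\,z_{ab}^Tqz_{ab},
\]
which depends linearly on $q$. A realization at $q$ gives
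$\Gamma_q(\nu)=|\sum\nu_ay_a|^2$, and therefore
\begin{equation}\label{eqCM}
  \rank\Gamma_q\le d .
\end{equation}
These are the Cayley--Menger relations in matrix form. Indeed, restricted to the
vectors supported on $d+2$ indices, $\Gamma_q$ has as its determinant a constant
multiple of the Cayley--Menger determinant of the corresponding points.

If~\eqref{eqCM} fails for one symmetric matrix $q$, it fails for almost all, and
we are done. We are also done if there is no realization at any positive definite
$q$. So assume that~\eqref{eqCM} holds for all $q$, and that $y_1,\ldots,y_n$ is
a realization at a positive definite $q_0$. Let $N\subset E$ be the kernel of
$\nu\mapsto\sum\nu_ay_a$, and use this map to identify a complement of $N$ with
$\RR^d$. With respect to $E=\RR^d\oplus N$ we have
\[
  \Gamma_q=\begin{pmatrix}T(q)&B(q)\\B(q)^T&D(q)\end{pmatrix},
  \qquad T(q_0)=I,\quad B(q_0)=0,\quad D(q_0)=0 ,
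\]
with blocks that are linear in $q$. Apply~\eqref{eqCM} to $q_0+\varepsilon q$ for
small $\varepsilon$. The Schur complement must vanish, so
\[
  \varepsilon D(q)=\varepsilon^2B(q)^T\bigl(I+\varepsilon T(q)\bigr)^{-1}B(q).
\]
Comparing powers of $\varepsilon$ gives $D(q)=0$ and $B(q)^TB(q)=0$, hence
$B(q)=0$. It follows that
\begin{equation}\label{eqT}
  (y_a-y_b)^T\,T(q)\,(y_a-y_b)=z_{ab}^Tqz_{ab}\qquad\text{for all }a,b,q .
\end{equation}
If there is a realization at $q$, then $\Gamma_q$ is positive semidefinite of
rank $d$. So $T(q)$ is positive definite, and the realization is congruent to
the points $T(q)^{1/2}y_a$. Its convex hull has the volume of $AP$ if and only if
\begin{equation}\label{eqVol}
  \det T(q)\cdot\vol\bigl(\conv\{y_1,\ldots,y_n\}\bigr)^2=\det q\cdot\vol(P)^2 .
\end{equation}
This is again a polynomial equation in $q$, so we may assume that it holds
identically.

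We now use a theorem of Frobenius in its real form~\cite{Ea}: a linear map $T$ of
the real symmetric $d\times d$ matrices with $\det T(q)=c\det q$ for a constant
$c\ne0$ is given by $T(q)=\pm M^TqM$ with $M\in\GL_d(\RR)$. Our sign is positive
since $T(q_0)=I$. Put $x_a=My_a$. Then~\eqref{eqT} implies
\[
  x_a-x_b=\pm z_{ab}\qquad\text{for all }a,b .
\]
Thus, for $a\ne b$, the vector $x_a-x_b$ is the difference of a unique ordered
pair of distinct vertices of $P$. Regard this pair as an arrow. For distinct
$a,b,c$, the vectors $x_a-x_b$, $x_b-x_c$ and $x_c-x_a$ sum to zero. Since $P$
has no unlucky sum, the heads of the three arrows form the same multiset as their
tails. None of the arrows is a loop, so they form a directed triangle.

Write $x_a-x_n=v_a-w_a$ for $a<n$, with vertices $v_a\ne w_a$. The triangle for
$a,b,n$ shows that $v_a=v_b$ or $w_a=w_b$. Distinct ordered pairs that pairwise
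agree in some coordinate all agree in the same coordinate. So either all $w_a$
coincide or all $v_a$ do. In the first case $\{x_1,\ldots,x_n\}$ is a translate
of the vertex set of $P$, and in the second case it is a translate of its
negative. Every realization at $q=A^TA$ is congruent to the points
$AMy_a=Ax_a$, and hence to the vertex set of $AP$. This proves the claim.

By Claims~\ref{cGeneric} and~\ref{cMatch}, almost all $AP$ are very good, so
Claim~\ref{cGood} yields the theorem.
\end{proof}

Together with Lemma~\ref{lProj}, the proof shows:
\begin{equation}\label{eqDense}
  \text{every polytope is a limit of very good projective images of itself.}
\end{equation}
The projective maps can be taken close to the identity, and they preserve the
combinatorial type. Below we use the standard fact that a semialgebraic subset of
a semialgebraic manifold has lower dimension if its interior is
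empty~\cite{BCR}.

\begin{theorem}[Simple polytopes in any dimension]\label{tSimple}
Among the $f$-tuples of half-spaces in $\RR^d$ whose intersection is a simple
polytope with $f$ facets, almost all give a polytope that is determined up to
congruence by its chord length distribution among all convex polytopes.
\end{theorem}

\begin{proof}
These tuples form an open semialgebraic subset of the manifold of all $f$-tuples
of half-spaces. Those that do not give a very good polytope form a semialgebraic
subset, whose interior is empty by~\eqref{eqDense}. Now apply Claim~\ref{cGood}.
\end{proof}

In dimension three we can dispense with simplicity. For a combinatorial type
$\mathcal T$ of three-dimensional polytopes with $n$ vertices, let
$\mathcal R_{\mathcal T}\subset\RR^{3n}$ be the set of the labeled vertex tuples
of its realizations. By the Legendre--Steinitz theorem (see~\cite{RSZ}), this
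semialgebraic set is a manifold of dimension $e+6$, where $e$ is the number of
edges.

\begin{theorem}[All combinatorial types in dimension three]\label{tThree}
For every combinatorial type $\mathcal T$ of three-dimensional polytopes, almost
all polytopes in $\mathcal R_{\mathcal T}$ are determined up to congruence by
their chord length distribution among all convex polytopes.
\end{theorem}

\begin{proof}
Let $\mathcal T$ have $n$ vertices and $e$ edges. For each of the finitely many
types $\mathcal T'$ with $e$ edges, let
$Z_{\mathcal T'}\subset\mathcal R_{\mathcal T'}$ consist of the realizations that
are not very good. By~\eqref{eqDense}, we have $\dim Z_{\mathcal T'}\le e+5$.

Suppose that $P\in\mathcal R_{\mathcal T}$ is very good and that a polytope $Q$
is a ghost of $P$. By Theorem~\ref{tFlags}, $Q$ has $e$ edges. If $Q$ were very
good, then Claim~\ref{cGood} would apply to whichever of $P$ and $Q$ has at least
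as many vertices as the other, and the two would be congruent. So $Q$ lies in one
of the sets $Z_{\mathcal T'}$.

By Claim~\ref{cVisible}, the labeled vector of squared vertex distances of $P$ is
the image of $Q$ under one of finitely many polynomial maps, each of which lists
the squared distances of $\binom n2$ chosen pairs of vertices. These maps are
constant on the orbits of the isometry group. The orbits have dimension six, and
$Z_{\mathcal T'}$ is a union of orbits, so its images have dimension at most
$e-1$. The labeled distances determine $P$ up to an isometry. Hence the
polytopes $P$ in question lie in a semialgebraic set of dimension at most $e+5$.
The union of this set and $Z_{\mathcal T}$ contains all exceptions.
\end{proof}

\section{The two-dimensional case}\label{sPlane}

In the plane the competitor need not be assumed to be a polygon, because the
short chords reveal whether it is one. We equip the set of planar convex bodies
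with the Hausdorff metric. It is locally compact, and hence a Baire space.

\begin{theorem}[Planar convex bodies]\label{tPlane}
For every $n\ge3$, almost every convex $n$-gon is determined up to congruence by
its chord length distribution among all planar convex bodies. Moreover, the
planar convex bodies that are determined in this sense form a dense $G_\delta$
set.
\end{theorem}

\begin{proof}
Let $P$ be a convex polygon. For small $r$, almost every chord of length at most
$r$ joins two adjacent sides. Conversely, a sufficiently short chord across the
infinite wedge at a vertex is a chord of $P$. By scaling the wedges, we see that
$C_P(0)-C_P(r)$ is proportional to $r$ for small $r$.

Now let $K$ be a convex body with $C_K=C_P$. We show that $K$ is a polygon.
Choose $r_1>0$ so small that $C_K$ is affine on $[0,r_1]$ and that $K$ contains a
disc of diameter greater than $r_1$. The chord length $X_\theta$ of $K$ is
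concave on the projection of $K$. So for $0\le r\le r_1$ the set
$\{X_\theta>r\}$ is an interval, whose right endpoint $\beta_\theta(r)$ is a
concave function of $r$ and whose left endpoint $\alpha_\theta(r)$ is a convex
one. The integral of $\beta_\theta-\alpha_\theta$ over $\theta$ is the affine
function $C_K$. Comparing the value at $r_1/2$ with the mean of the values at $0$
and $r_1$, we conclude that $\alpha_\theta$ and $\beta_\theta$ are affine on
$[0,r_1]$ for all $\theta$ outside a null set.

Take such a $\theta$ that is not parallel to a segment in $\partial K$; this
excludes only countably many more directions. Then $X_\theta$ is continuous and
vanishes at the ends of the projection, so it is affine on
$[\beta_\theta(r_1),\beta_\theta(0)]$. It is the sum of two concave functions,
which describe the two boundary arcs, so both of them are affine on this
interval. Thus the part of $K$ over the interval is a triangle. Its base has
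length $r_1$, and its apex $v$ is the point where $K$ touches a supporting line
parallel to $\theta$. One of the two sides at $v$ has length at least $r_1/2$, so
$v$ is an endpoint of a maximal segment in $\partial K$ of at least that length.
The same holds at the other end of the projection. Since the perimeter is finite,
these endpoints form a finite set $V$. The support functions of $K$ and $\conv V$
agree on a dense set of directions, so $K=\conv V$.

Every polygon is simple. By Claim~\ref{cGood}, a very good polygon therefore has
no ghost at all, and the first assertion follows from~\eqref{eqDense}.

For the second assertion, let $\mathcal B_k$ be the set of bodies $K$ that have a
ghost $L$ all of whose congruent copies are at Hausdorff distance at least $1/k$
from $K$. The bodies with a ghost form the union of the $\mathcal B_k$. Suppose
that $K_i\in\mathcal B_k$ converge to a body $K$, and let $L_i$ be the
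corresponding ghosts. The body $L_i$ has the same diameter and area as $K_i$. By
Blaschke's selection theorem, a subsequence of translates of the $L_i$ converges
to a convex body $L$. Then $H_L=H_K$ by continuity, and every congruent copy of
$L$ is at distance at least $1/k$ from $K$. So $\mathcal B_k$ is closed. It
contains no very good polygon, and these polygons are dense. Hence
$\mathcal B_k$ is nowhere dense, which completes the proof.
\end{proof}

For $d\ge3$ we do not know whether a body that is not a polytope can have the
chord length distribution of a polytope, so the competitors in
Section~\ref{sMain} are polytopes. If it cannot, the last argument, together with
Theorem~\ref{tSimple}, shows that most convex bodies in $\RR^d$ are determined as
well.

\begin{thebibliography}{99}

\bibitem{Am} R.~V. Ambartzumian, \emph{Factorization Calculus and Geometric
Probability}, Cambridge University Press, 1990.

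\bibitem{AB} G.~Averkov and G.~Bianchi, \emph{Confirmation of Matheron's
conjecture on the covariogram of a planar convex body}, J. Eur. Math. Soc.
\textbf{11} (2009), 1187--1202.

\bibitem{Bi05} G.~Bianchi, \emph{Matheron's conjecture for the covariogram
problem}, J. London Math. Soc. \textbf{71} (2005), 203--220.

\bibitem{Bi09} G.~Bianchi, \emph{The covariogram determines three-dimensional
convex polytopes}, Adv. Math. \textbf{220} (2009), 1771--1808.

\bibitem{Bl} W.~Blaschke, \emph{Vorlesungen \"uber Integralgeometrie}, 3rd ed.,
Deutscher Verlag der Wissenschaften, Berlin, 1955.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real Algebraic Geometry},
Springer, 1998.

\bibitem{BK04} M.~Boutin and G.~Kemper, \emph{On reconstructing $n$-point
configurations from the distribution of distances or areas}, Adv. in Appl. Math.
\textbf{32} (2004), 709--735.

\bibitem{BK20} M.~Boutin and G.~Kemper, \emph{A drone can hear the shape of a
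room}, SIAM J. Appl. Algebra Geom. \textbf{4} (2020), 123--140.

\bibitem{BK22} M.~Boutin and G.~Kemper, \emph{Can a ground-based vehicle hear the
shape of a room?}, arXiv preprint, April 2022.

\bibitem{Br} M.~Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann.
Sci. \'Ecole Norm. Sup. \textbf{21} (1988), 653--663.

\bibitem{Ci} S.~Ciccariello, \emph{The chord-length distribution of a
polyhedron}, Acta Cryst. A \textbf{76} (2020), 474--488.

\bibitem{DDMS} M.~Deneufch\^atel, G.~H.~E. Duchamp, V.~Hoang Ngoc Minh and A.~I.
Solomon, \emph{Independence of hyperlogarithms over function fields via algebraic
combinatorics}, Lecture Notes in Comput. Sci. \textbf{6742}, Springer, 2011,
127--139.

\bibitem{Ea} M.~L. Eaton, \emph{On linear transformations which preserve the
determinant}, Illinois J. Math. \textbf{13} (1969), 722--727.

\bibitem{Ga} J.~Gates, \emph{Recognition of triangles and quadrilaterals by chord
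length distribution}, J. Appl. Probab. \textbf{19} (1982), 873--879.

\bibitem{GGTZ} I.~Gkioulekas, S.~J. Gortler, L.~Theran and T.~Zickler,
\emph{Trilateration using unlabeled path or loop lengths}, Discrete Comput. Geom.
\textbf{71} (2024), 399--441.

\bibitem{GSW} P.~Goodey, R.~Schneider and W.~Weil, \emph{On the determination of
convex bodies by projection functions}, Bull. London Math. Soc. \textbf{29}
(1997), 82--88.

\bibitem{GTT} S.~J. Gortler, L.~Theran and D.~P. Thurston, \emph{Generic
unlabeled global rigidity}, Forum Math. Sigma \textbf{7} (2019), e21.

\bibitem{GF} A.~Guinier and G.~Fournet, \emph{Small-Angle Scattering of X-Rays},
Wiley, 1955.

\bibitem{MC} C.~L. Mallows and J.~M.~C. Clark, \emph{Linear-intercept
distributions do not characterize plane sets}, J. Appl. Probab. \textbf{7}
(1970), 240--244.

\bibitem{MN} F.~M\'emoli and T.~Needham, \emph{Distance distributions and inverse
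problems for metric measure spaces}, Stud. Appl. Math. \textbf{149} (2022),
943--1001.

\bibitem{OH} J.~O'Hara, \emph{Identification of generic polygonal domains by
integral-geometric invariants}, arXiv:2608.02288, 2026.

\bibitem{Pl} R.~L. Plackett, \emph{A reduction formula for normal multivariate
integrals}, Biometrika \textbf{41} (1954), 351--360.

\bibitem{RSZ} L.~Rastanawi, R.~Sinn and G.~M. Ziegler, \emph{On the dimensions of
the realization spaces of polytopes}, Mathematika \textbf{67} (2021), 342--365.

\bibitem{Wa} P.~Waksman, \emph{Plane polygons and a conjecture of Blaschke's},
Adv. in Appl. Probab. \textbf{17} (1985), 774--793.

\end{thebibliography}

\end{document}
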